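\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A hemisphere theorem for means in Lie groups and affine symmetric spaces:
uniqueness and curvature effects for every sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pennec \cite{Pen} described the effect of curvature on the empirical mean in Riemannian and affine manifolds by an expansion that holds for sufficiently concentrated data. In a Riemannian manifold, the Karcher--Kendall radius says how concentrated the data must be for the mean to be unique, and error bounds are now known up to that radius. The exponential barycenters of an affine connection, such as bi-invariant means in non-compact Lie groups, minimize no variance. Outside a few special spaces, even their uniqueness was known only in small neighborhoods.

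We remove this smallness assumption in matrix Lie groups and in the affine symmetric spaces realized inside them, which include all simply connected ones. Call hemisphere a set of matrices $\{A : SA+(SA)^*>0\}$. Every distribution with compact support in a hemisphere has exactly one mean in it. In particular, the radius $\pi/2$ of Karcher and Kendall is valid in every matrix group, in the operator norm, and it is optimal. For data within an angle $\theta<\pi/2$ of their mean, we bound the error of the empirical mean for every sample size, with no dependence on the dimension or on the extent of the data in the non-compact directions. The loss with respect to the Euclidean variance is at most $16\tan^2\theta/\theta^2$, and the optimal asymptotic loss is $\tan^2\theta/\theta^2$, which is Pennec's archetypal modulation factor. Finally, the high concentration expansion is a convergent series up to the optimal radius $\pi/2$, uniformly in the sample size.
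\end{abstract}

\section{Introduction and overview of the results}

The central limit theorem of Bhattacharya and Patrangenaru \cite{BP} shows that curvature changes the asymptotic covariance of the empirical Fr\'echet mean. Pennec \cite{Pen} asked what happens with few samples, and what survives when the Riemannian metric is replaced by an affine connection. He answered both questions at leading order in the diameter of the support. He also singled out the factor
\[
\tilde\alpha(\theta)=\frac{\tan^2\theta}{\theta^2},
\]
by which the variance of the empirical mean is asymptotically multiplied for isotropic data at distance $\theta$ from their mean on a sphere of large dimension.

The Riemannian theory has since been freed from the high concentration assumption \cite{LPRS,BS,BBS,Sch}. These works use the fact that the mean minimizes a variance, and so they do not apply to an affine connection. Yet the affine mean is the natural one in a Lie group, where it commutes with translations and inversion even when no bi-invariant metric exists \cite{PA}. In this paper we develop a non-perturbative theory of this mean.

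\paragraph{Assumptions and objectives}
We work in $\GL(p,\C)$ with its symmetric Cartan--Schouten connection, whose geodesics are the curves $Xe^{tY}$. Other groups and symmetric spaces are treated through their matrix realizations. A mean of a probability measure $\mu$ is a solution of
\begin{equation}\label{eq:bary}
\MM_1(X)=\int\log_X(A)\,\mu(dA)=0,\qquad \log_X(A)=X\log(X^{-1}A),
\end{equation}
where $\log$ is the principal logarithm. We write $\re A=(A+A^*)/2$ and $\im A=(A-A^*)/2i$, and we use the usual order on Hermitian matrices. The operator norm is $\|\cdot\|$ and the Frobenius norm is $\|\cdot\|_F$. We want to know on which domains \eqref{eq:bary} has exactly one solution, and how accurately a sample of size $n$ estimates it.

\paragraph{A hemisphere theorem}
A \emph{hemisphere} is a set
\[
\HH_S=\{A:\re(SA)>0\},\qquad S\in\GL(p,\C).
\]
Theorem \ref{thm:hemi} states that a measure with compact support in $\HH_S$ has exactly one mean in $\HH_S$, that this mean does not depend on $S$, and that the flow $\dot X=\MM_1(X)$ finds it from any starting point in $\HH_S$. The same holds in matrix Lie groups and symmetric spaces. Whether a sample lies in some hemisphere is decided by a semidefinite program.

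The hemisphere $\HH_I$ contains the cone of positive definite matrices, a copy of the open hemisphere of a round sphere, and every $e^Y$ with $\|Y\|<\pi/2$. Thus the uniqueness theorems for the positive cone and for the round hemisphere are two instances of one affine statement. Neither the domain nor the radius can be enlarged.

\paragraph{Non-asymptotic bounds on the empirical mean}
Translate the population mean to $I$, and suppose that the data lie in the sector
\[
\Sec_\theta=\{A: |\arg v^*Av|\le\theta \text{ and } v^*Av\neq0 \text{ for all } v\ne0\},\qquad 0<\theta<\pi/2 .
\]
This set is unbounded and contains all positive definite matrices. We measure the error of the empirical mean $\bar X_n$ in the Cayley coordinate $U_n=2(\bar X_n-I)(\bar X_n+I)^{-1}$, which agrees with $\log\bar X_n$ up to third order terms. Theorem \ref{thm:sample} gives, for every $n$ and every sample,
\[
\|U_n\|\le 4\,\frac{\tan\theta}{\theta}\,\Big\|\frac1n\sum_{j=1}^n\log A_j\Big\| .
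\]
Any Euclidean concentration inequality therefore transfers to the empirical mean. With $\sigma^2=\E\|\log A\|_F^2$, the same theorem gives
\[
\E\left[\frac{\|U_n\|_F^2}{1+\|U_n\|_F^2/4}\right]\le16\,\tilde\alpha(\theta)\,\frac{\sigma^2}{n}.
\]

\paragraph{Convergence of the expansion and modulation of the rate}
For data $e^{tY}$ with $\|Y\|\le1$, the empirical mean and its moments are holomorphic in the disc $|t|<\pi/2$. The expansion whose first terms are computed in \cite{Pen} thus converges there, and all the remainders of the covariance are of order $1/n$ (Theorem \ref{thm:series}). The asymptotic modulation factor of data in $\Sec_\theta$ never exceeds $\tilde\alpha(\theta)$ (Theorem \ref{thm:clt}), so the sphere is the worst case among all matrix groups.

\paragraph{Beyond hemispheres}
Means are globally unique in every Lie group whose exponential is a diffeomorphism (Theorem \ref{thm:exp}). In contrast, geodesic convexity alone does not imply uniqueness, even for three points in a symmetric space (Section \ref{sec:counter}).

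\medskip
Each lemma and theorem below is stated after the computation that proves it.

\section{Means on Riemannian and affine connection manifolds}

\subsection{Means on Riemannian manifolds}

The uniqueness of the center of mass in non-positive curvature goes back to Cartan. In positive curvature it is due to Karcher \cite{Kar}, and the optimal radius to Kendall \cite{Ken90,Ken91} and Afsari \cite{Afs}. Kendall's argument uses a convex function of two points of a hemisphere. Dimension-free error bounds were obtained in \cite{LPRS,BS}. They were recently extended to the whole Karcher--Kendall range by Boukhateb, Brunel and Stromme \cite{BBS} and by Sch\"otz \cite{Sch}.

\subsection{Means in affine manifolds and Lie groups}

An open subset $\U$ of an affine manifold is convex if any two of its points are joined inside $\U$ by a unique geodesic, which depends smoothly on them. This defines $\log_x(y)$ on $\U\times\U$.

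\begin{definition}[Exponential barycenter \cite{BK,EM}]
A mean in $\U$ of a probability measure $\mu$ on $\U$ is a point $x\in\U$ such that $\int\log_x(y)\,\mu(dy)=0$.
\end{definition}

Kendall's propeller \cite{Ken92} shows that convexity does not force uniqueness in general. Arnaudon and Li \cite{AL} obtain it from a convex separating function. This is the assumption made in \cite{Pen}, and it holds in a small neighborhood of each point. In Lie groups, Buser and Karcher \cite{BK} and Pennec and Arsigny \cite{PA} prove existence and uniqueness for data of small dispersion. Global results are known for simply connected nilpotent groups \cite{BK,CDM}, for some triangular groups, and for rigid motions under a condition on the rotations \cite{PA}. Recent work on bi-invariant regression is also local \cite{HT}. We know of no earlier optimal domain, and of no error bound outside the perturbative regime, for groups such as $\GL(p,\R)$ or $\mathrm{SL}(p,\R)$.

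\subsection{Means of matrices}

For positive definite data, \eqref{eq:bary} is the Karcher equation of matrix analysis. From that theory we borrow the approximation by power means \cite{LP12} and the use of the flow \cite{LP17}. Yamazaki's inequality \cite{Yam} compares the mean with the average of the logarithms in this case. Geodesics between two matrices with positive real part were studied in \cite{Dru,RMF}, and operator norm balls of unitary groups in \cite{Mig}. P\'alfia \cite{Pal} constructs analytic continuations of operator means. Bare existence in $\HH_I$ can presumably be reached in that way, and we do not regard it as the new point. Our main inequality was suggested by the Schwarz--Pick lemma, as used by Earle and Hamilton \cite{EH}, but its proof is algebraic.

We use von Neumann's inequality \cite{vN} in the following form: if $\|T\|\le r$, and $g$ is holomorphic near the disc $|z|\le r$ with $\re g\ge c$ on it, then $\re g(T)\ge cI$. Applied to $g(z)=e^{i\psi}e^{z}$ for $|\psi|\le\pi/2-\theta$, it gives
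\begin{equation}\label{eq:ball}
\|Y\|\le\theta<\pi/2\quad\Longrightarrow\quad e^Y\in\Sec_\theta .
\end{equation}

\subsection{Hemispheres}\label{sec:hemi}

Hemispheres are permuted by the symmetries of the group:
\[
g\HH_S=\HH_{Sg^{-1}},\qquad \HH_S\,g=\HH_{g^*S},\qquad \HH_S^{-1}=\HH_{S^*}.
\]
It is therefore enough to study $\HH=\HH_I$. Write $X^{-*}=(X^{-1})^*$. For invertible $X$ we have
\begin{equation}\label{eq:inv}
\re X^{-1}=X^{-1}(\re X)X^{-*}=X^{-*}(\re X)X^{-1}.
\end{equation}
So $\HH$ is a convex cone, stable under inversion. Every compact subset of $\HH$ lies in one of the balls
\[
\B_m=\{X: X^*X+I\le2m\re X\}=\{X:\|X-mI\|\le\sqrt{m^2-1}\},\qquad m\ge1.
\]
These are compact, linearly convex, and stable under inversion by \eqref{eq:inv}. On $\B_m$ we have $\|X\|\le2m$ and $\re X\ge(2m)^{-1}I$. In terms of the Cayley transform $W(X)=(X-I)(X+I)^{-1}$, the ball $\B_m$ is $\{\|W(X)\|^2\le(m-1)/(m+1)\}$.

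For $X,A\in\HH$ and $\lambda\ge0$, put
\[
N_\lambda(X,A)=(A^{-1}+\lambda X^{-1})^{-1}=X(A^{-1}X+\lambda)^{-1}\in\HH .
\]
In particular $X^{-1}A$ has no eigenvalue in $(-\infty,0]$. The usual integral formulas for the logarithm and the powers give, for $0<t<1$,
\begin{equation}\label{eq:int}
\log_X(A)=\int_0^\infty\Big(N_\lambda-\frac{X}{1+\lambda}\Big)d\lambda,\qquad
X(X^{-1}A)^t=\frac{\sin\pi t}{\pi}\int_0^\infty\lambda^{-t}N_\lambda\,d\lambda .
\end{equation}
The second formula writes the geodesic as an average of the harmonic means $(1+\lambda)N_\lambda$. Hence the geodesic stays in any $\B_m$ that contains $X$ and $A$. Conversely, if $Xe^{tY}\in\HH$ for $0\le t\le1$, then $e^{tY}$ never has a negative eigenvalue, so $Y$ is the principal logarithm of $e^Y$. Thus $\HH$ is convex, and its logarithm is the one in \eqref{eq:bary}.

To test the hemisphere condition on a sample, note that the subspace $\{(\re(SA_j))_j : S\in\C^{p\times p}\}$ meets the open cone of positive definite tuples unless it is orthogonal to a non-zero positive semidefinite tuple. Therefore \emph{$A_1,\dots,A_n$ lie in a hemisphere if and only if the relation $\sum_jA_j\Pi_j=0$ with $\Pi_j\ge0$ forces all $\Pi_j=0$.} On a round sphere, the analogous condition is that the origin is outside the convex hull of the data.

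\section{Comparison of the logarithm at two foot-points}\label{sec:compare}

The neighboring log of \cite{Pen} is a Taylor expansion of the change in $\log_X(A)$ when $X$ moves. We replace it by an inequality that holds on the whole hemisphere.

\subsection{The comparison inequality}

Let $X,X',A\in\HH$ and set $P=\re X$, $P'=\re X'$, $K=X-X'$ and $B=A^{-1}$. We separate the foot-points by
\[
s=s(X,X')=\|P^{-1/2}KP'^{-1/2}\|.
\]
On a round hemisphere, $s^2$ is essentially the quotient from which Kendall \cite{Ken91} builds his convex function. From a pair of top singular vectors we obtain $u,v\in\C^p$, independent of $A$, with
\begin{equation}\label{eq:uv}
u^*Pu=v^*P'v=1,\qquad Kv=sPu .
\end{equation}
Moreover $|x^*Ky|\le\frac s2(x^*Px+y^*P'y)$ for all vectors $x,y$.

Write $N=N_\lambda(X,A)$, $N'=N_\lambda(X',A)$, $L=NX^{-1}$ and $R=X'^{-1}N'$. The resolvent identity and \eqref{eq:inv} give
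\begin{equation}\label{eq:three}
\begin{aligned}
N-N'&=\lambda\,LKR,\\
\re N&=N(\re B)N^*+\lambda\,LPL^*,\\
\re N'&=N'^*(\re B)N'+\lambda\,R^*P'R .
\end{aligned}
\end{equation}
Taking $x=L^*u$ and $y=Rv$ above, we get
\[
\re u^*(N-N')v\le\frac s2\Big(u^*\big(\re N-N(\re B)N^*\big)u+v^*\big(\re N'-N'^*(\re B)N'\big)v\Big).
\]
By \eqref{eq:uv}, $u^*Kv=s=\frac s2(u^*Pu+v^*P'v)$. We divide this equality by $1+\lambda$, subtract it, and integrate in $\lambda$ using \eqref{eq:int}. Two positive definite matrices appear:
\[
Q(X,A)=\int_0^\infty N_\lambda(\re A^{-1})N_\lambda^*\,d\lambda,\qquad
Q^\dagger(X,A)=\int_0^\infty N_\lambda^*(\re A^{-1})N_\lambda\,d\lambda .
\]

\begin{theorem}[The comparison inequality]\label{thm:compare}
For $X,X',A\in\HH$, with $s,u,v$ as in \eqref{eq:uv},
\begin{multline}\label{eq:key}
\re u^*\big(\log_X(A)-\log_{X'}(A)\big)v+\frac s2\Big(u^*Q(X,A)u+v^*Q^\dagger(X',A)v\Big)\\
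\le\frac s2\,\re\big(u^*\log_X(A)u+v^*\log_{X'}(A)v\big).
\end{multline}
\end{theorem}

The matrices $Q$ and $Q^\dagger$ carry the curvature. For a scalar $A=re^{i\theta}$ one finds $Q(1,A)=\theta\cot\theta$, the transverse eigenvalue of the Hessian of half the squared distance on the sphere. If $X,A\in\B_m$, then $\|N_\lambda^{-1}\|\le2m(1+\lambda)$ and $\re A^{-1}\ge(2m)^{-1}I$. Hence
\begin{equation}\label{eq:qm}
Q(X,A),\ Q^\dagger(X,A)\ \ge\ (2m)^{-3}I\ \ge\ (2m)^{-4}\re X .
\end{equation}

\subsection{Distance to a zero of the first moment}

Let $\mu$ have compact support in $\HH$, and let $Q_\mu$, $Q_\mu^\dagger$ be the averages of $Q$, $Q^\dagger$ over $A$. Suppose that $\MM_1(X')=0$ and $Q_\mu(X)\ge qP$ with $q>0$. Integrating \eqref{eq:key} and dropping $Q^\dagger$ gives
\[
\tfrac s2\,q\le-\re u^*\MM_1(X)\big(v-\tfrac s2u\big).
\]
The real part of $v^*Kv=s\,v^*Pu$ reads $v^*Pv-1=s\re v^*Pu$. Therefore $(v-\frac s2u)^*P(v-\frac s2u)=1+s^2/4$, and the Cauchy--Schwarz inequality yields
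\begin{equation}\label{eq:resid}
\frac{s}{\sqrt{4+s^2}}\le\frac1q\,\|P^{-1/2}\MM_1(X)P^{-1/2}\| .
\end{equation}

At $X=I$ there is a Frobenius version. Now $L=N=(B+\lambda)^{-1}$, and \eqref{eq:inv} also gives $\lambda N^*N=\re N-N^*(\re B)N$. Put $E=KP'^{-1}$ and $s_F=\|KP'^{-1/2}\|_F$, so that $s_F^2=\tr(E^*K)=\tr(EP'E^*)$. By \eqref{eq:three},
\[
\begin{aligned}
\re\tr E^*(N-N')&=\lambda\re\tr\big[(P'^{1/2}RE^*)(NKP'^{-1/2})\big]\\
&\le\tfrac\lambda2\|P'^{1/2}RE^*\|_F^2+\tfrac\lambda2\|NKP'^{-1/2}\|_F^2\\
&\le\tfrac12\tr\big[E(\re N')E^*\big]+\tfrac12\tr\big[E^*\big(\re N-N^*(\re B)N\big)K\big].
\end{aligned}
\]
We subtract $s_F^2/(1+\lambda)$ and integrate in $\lambda$ and $A$. If $\MM_1(X')=0$ and $Q_\mu^\dagger(I)\ge qI$, we obtain
\[
\tfrac q2s_F^2\le-\re\tr\big[E^*\MM_1(I)(I-K/2)\big]\le\tfrac12\,s_F\,\|\MM_1(I)\|_F\,\|(I+X')P'^{-1/2}\| .
\]
Since $(I+X')^*(I+X')=K^*K+4P'$, the last norm is $\sqrt{4+s^2}$. Thus
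\begin{equation}\label{eq:residF}
q\,s_F\le\|\MM_1(I)\|_F\sqrt{4+s^2}.
\end{equation}

Finally let $W=W(X')$. We have $K=-W(I+X')$ and $4P'=(I+X')^*(I-W^*W)(I+X')$. So the singular values of $KP'^{-1/2}$ are $2w/\sqrt{1-w^2}$, where $w$ runs over those of $W$. This gives $s/\sqrt{4+s^2}=\|W\|$, $4+s^2=4/(1-\|W\|^2)$ and $s_F\ge2\|W\|_F$. Together with $s\le s_F$, these relations turn \eqref{eq:resid} and \eqref{eq:residF} into the following bounds.

\begin{lemma}[Error bounds at the identity]\label{lem:resid}
If $\MM_1(X')=0$, $W=W(X')$ and $Q_\mu(I),Q_\mu^\dagger(I)\ge qI$, then
\[
\|W\|\le\frac{\|\MM_1(I)\|}{q},\qquad
\max\left\{\frac{\|W\|_F^2}{1+\|W\|_F^2},\ \big(1-\|W\|^2\big)\|W\|_F^2\right\}\le\frac{\|\MM_1(I)\|_F^2}{q^2}.
\]
\end{lemma}

\section{Existence and uniqueness of the mean}

\subsection{The general linear group}

Let $\mu$ be supported in $\B_m$.

\paragraph{Existence and uniqueness}
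For $0<\varepsilon<1$, the continuous map
\[
T_\varepsilon(X)=\int X(X^{-1}A)^\varepsilon\,\mu(dA)=X+\varepsilon\MM_1(X)+O(\varepsilon^2)
\]
sends $\B_m$ into itself, and the remainder is uniform on $\B_m$. By Brouwer's theorem it has a fixed point $X_\varepsilon$, and $\MM_1(X_\varepsilon)=O(\varepsilon)$. Any accumulation point $\bar X\in\B_m$ as $\varepsilon\to0$ is a mean. If $X\in\HH$ is another mean, \eqref{eq:resid} gives $s(X,\bar X)=0$, so $X=\bar X$.

\paragraph{Independence of the hemisphere}
The matrices $S$ for which $\HH_S$ contains the support form a convex set. Let $\bar X(S)$ be the mean in $\HH_S$. For $S'$ close to $S$, this point lies in $\HH_{S'}$, and Equation \eqref{eq:bary} does not involve $S$. By uniqueness, $\bar X(S)$ is locally constant, hence constant. Both \eqref{eq:bary} and the family of hemispheres are preserved by translations and inversion, so the mean commutes with these operations.

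\paragraph{The flow}
Let $\dot X=\MM_1(X)$ with $X(0)\in\HH$, and enlarge $m$ so that $X(0)\in\B_m$. Since $T_\varepsilon(\B_m)\subset\B_m$, the distance from $X+\varepsilon\MM_1(X)$ to $\B_m$ is $o(\varepsilon)$ for $X\in\B_m$. By Nagumo's invariance criterion, the solution stays in $\B_m$ forever. The function
\[
s(t)=s(X(t),\bar X)=\max_{u,v\ne0}\frac{\re u^*(X(t)-\bar X)v}{\sqrt{u^*\re X(t)\,u}\,\sqrt{v^*\re\bar X\,v}}
\]
is locally Lipschitz. Where it is differentiable, its derivative is that of the quotient at the maximizing pair \eqref{eq:uv}. By \eqref{eq:key} and \eqref{eq:qm},
\[
\dot s=\re u^*\MM_1(X)v-\tfrac s2\re u^*\MM_1(X)u\le-(2m)^{-4}s .
\]
Hence $X(t)\to\bar X$ exponentially fast.

\paragraph{Dependence on the data}
By \eqref{eq:resid} and \eqref{eq:qm}, $\|\MM_1(X)\|\ge c\|X-\bar X\|$ near $\bar X$ for some $c>0$. So the differential of $\MM_1$ at $\bar X$ is invertible. By the implicit function theorem and uniqueness, the mean of $A_1,\dots,A_n$ is a holomorphic function on $\HH^n$.

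\subsection{Lie groups and symmetric spaces}

\begin{definition}[Matrix realization]
A realization of a geodesically complete affine manifold $\M$ is an immersion $\iota:\M\to\GL(p,\C)$ with $\iota(\exp_xv)=\exp_{\iota(x)}(d_x\iota\,v)$ for all $x,v$. A hemisphere of $\M$ is a connected component of some $\iota^{-1}(\HH_S)$.
\end{definition}

Any representation of a Lie group with discrete kernel is a realization. If $G/H$ is a symmetric space with involution $\tau$, and $\rho$ is such a representation of $G$, then $gH\mapsto\rho(g\tau(g)^{-1})$ is a realization. By Ado's theorem, every simply connected Lie group or affine symmetric space therefore has one (see \cite{Loos} for the presentation $G/H$).

Let $\U$ be a component of $\iota^{-1}(\HH)$ and let $x\in\U$. The map $\log_{\iota(x)}$ is a diffeomorphism from $\HH$ onto an open star-shaped set $O$. On $O_x=(d_x\iota)^{-1}(O)$, the map $\iota\circ\exp_x=\exp_{\iota(x)}\circ\,d_x\iota$ is an embedding whose image is closed in $\HH$. So $\exp_x$ is a diffeomorphism from $O_x$ onto an open subset of $\U$.

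This subset is also closed in $\U$. Indeed, if $\exp_xv_k\to y\in\U$, then $d_x\iota\,v_k\to\log_{\iota(x)}\iota(y)\in O$, so $v_k\to v\in O_x$ and $y=\exp_xv$. Hence $\exp_x(O_x)=\U$. It follows that $\iota$ embeds $\U$ as a closed submanifold of $\HH$, that $\U$ is convex, and that $d_x\iota\,\log_x(y)=\log_{\iota(x)}\iota(y)$.

For a measure with compact support in $\U$, the field $\MM_1$ of its image is tangent to $\iota(\U)$. A flow line that starts in $\iota(\U)$ stays there, and so does its limit $\bar X$. We have proved our main result.

\begin{theorem}[The hemisphere theorem]\label{thm:hemi}
Let $\mu$ be a probability measure with compact support in a hemisphere $\HH_S$ of $\GL(p,\C)$.
\begin{enumerate}
\item[(a)] It has exactly one mean $\bar X$ in $\HH_S$. This point is the same for all hemispheres that contain the support, and it commutes with left translations, right translations and inversion.
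\item[(b)] Every solution of $\dot X=\MM_1(X)$ that starts in $\HH_S$ stays there and converges to $\bar X$ exponentially fast.
\item[(c)] For any realization $\iota$ of an affine manifold, each hemisphere $\U$ is convex, and each probability measure with compact support in $\U$ has exactly one mean in $\U$. The realization maps this mean to the mean of the image measure.
\end{enumerate}
\end{theorem}

By (c), the statistical results below apply to all these spaces, and we state them for matrices only.

\subsection{Examples and optimality}\label{sec:examples}

\paragraph{Balls}
In any matrix group, the points $ge^Y$ with $Y$ in the Lie algebra and $\|Y\|<\pi/2$ lie in one hemisphere, by \eqref{eq:ball}. The operator norm of any Hermitian inner product may be used.

\paragraph{Spheres}
Let $\gamma_1,\dots,\gamma_d$ be anticommuting Hermitian unitary matrices, and put $\iota(x)=x_0I+i\sum_jx_j\gamma_j$ for $x$ in the unit sphere of $\R^{d+1}$. For orthonormal $x,y$, the matrix $J=\iota(x)^{-1}\iota(y)$ satisfies $J^2=-I$, so $\iota(x\cos t+y\sin t)=\iota(x)e^{tJ}$. This is a realization, and $\iota^{-1}(\HH)$ is the round hemisphere $x_0>0$.

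\paragraph{Block triangular matrices}
A compact set of block upper triangular matrices lies in a hemisphere as soon as each diagonal block does, because a block diagonal conjugation makes the other blocks as small as we wish. For affine transformations, the translations are thus unrestricted.

\paragraph{Optimality}
Let $J$ be the plane rotation by $\pi/2$, so that $\pm J=e^{\pm\frac\pi2J}$. If $X$ is real, symmetric, positive definite and of determinant one, then $(X^{-1}J)^2=-I$ and $\log(\pm X^{-1}J)=\pm\frac\pi2X^{-1}J$. Every such $X$ solves \eqref{eq:bary} for the pair $\{J,-J\}$. So uniqueness fails in $\mathrm{SL}(2,\R)$ at radius exactly $\pi/2$.

Moreover, any open set strictly larger than $\HH$ contains a matrix $A$ with $\re v^*Av<0$ for some $v$. There is then $X\in\HH$ with $Xv=-Av$, and the principal logarithm of $X^{-1}A$ does not exist.

\section{Non-asymptotic bounds on the empirical mean}

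Let $A_1,\dots,A_n$ be an IID sample from $\mu$. Its mean $\bar X_n$ exists by Theorem \ref{thm:hemi}.

\subsection{The curvature matrix in a sector}

We bound $Q^\dagger(I,A)$ from below for $A\in\Sec_\theta$. This is a square function estimate in the sense of McIntosh \cite{McI}, but we need an explicit constant. The matrix $B=A^{-1}$ is also in $\Sec_\theta$. Fix a unit vector $v$, and consider the entire function
\[
\Phi(\zeta)=v^*(B^*)^{-\zeta}B^\zeta v .
\]
With $y_\xi=B^{-1/2+i\xi}v$ for real $\xi$, we have $\Phi(\frac12+i\xi)=y_\xi^*By_\xi$, and $\Phi(-\frac12+i\xi)$ is its conjugate. The Mellin transform of the resolvent is
\[
\int_0^\infty\lambda^{-1/2+i\xi}(B+\lambda)^{-1}v\,d\lambda=\frac{\pi}{\cosh\pi\xi}\,y_\xi .
\]
Plancherel's formula and the sector condition give
\[
v^*Q^\dagger(I,A)v=\frac\pi2\int_\R\frac{\re\Phi(\frac12+i\xi)}{\cosh^2\pi\xi}\,d\xi
\ \ge\ \frac\pi2\cos\theta\int_\R\frac{|\Phi(\frac12+i\xi)|}{\cosh^2\pi\xi}\,d\xi .
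\]

Now let $\omega(\zeta)=\pi/\big(\sin(\pi\zeta)\cos^2(\pi\zeta/2)\big)$. In the strip $|\re\zeta|\le\frac12$, its only pole is at $0$, with residue $1$. It decays like $e^{-2\pi|\im\zeta|}$, and $|\omega(\pm\frac12+i\xi)|=2\pi/\cosh^2\pi\xi$. The eigenvalues of $B$ have arguments less than $\pi/2$ in modulus, so $\Phi(\zeta)=O(e^{\pi|\im\zeta|})$ in the strip. The residue theorem for $\omega\Phi$ yields
\[
1=\Phi(0)\le2\int_\R\frac{|\Phi(\frac12+i\xi)|}{\cosh^2\pi\xi}\,d\xi .
\]
Since $Q(I,A)=Q^\dagger(I,A^*)$ and $A^*\in\Sec_\theta$, the same bound holds for $Q$.

\begin{lemma}[Curvature bound in a sector]\label{lem:sector}
If $A\in\Sec_\theta$, then $Q(I,A),\ Q^\dagger(I,A)\ge\frac\pi4\cos\theta\;I$.
\end{lemma}

\subsection{The error for every sample size}

For $\mu$ supported in $\B_m$, we apply \eqref{eq:resid} to the empirical measure, with $X=\bar X$, $X'=\bar X_n$, and $q=(2m)^{-4}$ from \eqref{eq:qm}. The first moment of the sample at $\bar X$ is an average of IID centered matrices. We bound its operator norm by its Frobenius norm, whose second moment is explicit.

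For data in $\Sec_\theta$, we apply Lemma \ref{lem:resid} with $q=\frac\pi4\cos\theta$. Here $2/q\le4\tan\theta/\theta$, because $\theta/\sin\theta\le\pi/2$.

\begin{theorem}[Error of the empirical mean]\label{thm:sample}
Let $n\ge1$ and $p\ge1$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\mu$ is supported in $\B_m$, then with $P=\re\bar X$ and $s=s(\bar X,\bar X_n)$,
\[
\E\,\frac{s^2}{4+s^2}\le\frac{(2m)^8}{n}\,\E\,\|P^{-1/2}\log_{\bar X}(A)P^{-1/2}\|_F^2 .
\]
\item[(b)] For any $A_1,\dots,A_n\in\Sec_\theta$, the matrices $U_n=2W(\bar X_n)$ and $\bar Y_n=\frac1n\sum_j\log A_j$ satisfy
\[
\|U_n\|^2\le16\,\tilde\alpha(\theta)\,\|\bar Y_n\|^2,\qquad
\frac{\|U_n\|_F^2}{1+\|U_n\|_F^2/4}\le16\,\tilde\alpha(\theta)\,\|\bar Y_n\|_F^2 .
\]
\item[(c)] If $\mu$ is any law on $\Sec_\theta$ with $\E\log A=0$ and $\sigma^2=\E\|\log A\|_F^2<\infty$, then both left-hand sides in {\rm(b)} have expectation at most $16\,\tilde\alpha(\theta)\,\sigma^2/n$.
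\end{enumerate}
\end{theorem}

Part (c) does not require a compact support. By equivariance, it applies to $\bar X^{-1}\bar X_n$ whenever $\bar X^{-1}A\in\Sec_\theta$ almost surely.

\subsection{Convergence of the high concentration expansion}

Let $\|Y_j\|\le1$, and let $Z_n(t)$ be the logarithm of the mean of $e^{tY_1},\dots,e^{tY_n}$. By \eqref{eq:ball} and the holomorphic dependence on the data, $Z_n$ is holomorphic for complex $|t|<\pi/2$.

Fix $0<r<\pi/2$, let $|t|\le r$, and put $w=\tan(r/2)<1$. The data lie in $\Sec_r$. Their Cayley transforms $\tanh(tY_j/2)$ have norm at most $w$, because the Taylor coefficients of $\tanh$ are those of $\tan$ up to sign. The mean lies in the same ball $\B_m$, so its Cayley transform $W$ also satisfies $\|W\|\le w$. From $Z_n=2\artanh W$ we get $\|Z_n\|_F\le2\|W\|_F\artanh(w)/w$. Lemmas \ref{lem:resid} and \ref{lem:sector} then give
\[
\|Z_n(t)\|_F\le C_r\Big\|\frac1n\sum_jY_j\Big\|_F,\qquad
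C_r=\frac{8r\artanh w}{\pi w\sqrt{1-w^2}\,\cos r}.
\]
If the $Y_j$ are IID and centered, the second moment of $Z_n(t)$ is thus bounded by $C_r^2\,\E\|Y\|_F^2/n$ on this disc. Cauchy's estimates apply to it.

The radius cannot be improved. On the sphere of Section \ref{sec:examples}, take $Y_j=i\gamma_j$ for $j\le n=d$. For small real $t$, symmetry shows that the mean is the normalized Euclidean average of the data. Its coordinate $x_0=\frac1p\tr e^{Z_n(t)}$ satisfies
\[
x_0^2\,\big(\cos^2t+\tfrac1n\sin^2t\big)=\cos^2t .
\]
For $n\ge2$ this fails at $t=\pi/2+i\artanh(n^{-1/2})$, which tends to $\pi/2$ as $n\to\infty$.

\begin{theorem}[Convergence of the expansion]\label{thm:series}
Let $Y$ be a centered random matrix with $\|Y\|\le1$. For samples of $e^{tY}$, the Taylor series in $t$ of $Z_n(t)$ and of all its moments converge for $|t|<\pi/2$. If $\mathrm{Cov}_n(t)=\E[Z_n(t)\otimes Z_n(t)]$ and $\mathrm{Cov}_n^{\le k}$ is its Taylor polynomial of degree $k$, then for $|t|<r<\pi/2$,
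\[
\big\|\mathrm{Cov}_n(t)-\mathrm{Cov}_n^{\le k}(t)\big\|_F\le\frac{C_r^2\,\E\|Y\|_F^2}{n}\;\frac{(|t|/r)^{k+1}}{1-|t|/r}.
\]
No radius larger than $\pi/2$ works for $Z_n$ for all $n$, $p$ and all samples.
\end{theorem}

The terms of degrees $2$ and $4$ of this covariance are the ones computed in \cite{Pen}.

\section{Asymptotic covariance and modulation of the rate of convergence}

Let $\mu$ have compact support in $\Sec_\theta$ and mean $I$. Write $Y=\log A$, and assume $\sigma^2=\E\|Y\|_F^2>0$. We use the functions
\begin{equation}\label{eq:f}
\varphi(z)=\frac{e^z-1}{z},\qquad
f(z)=\frac1{\varphi(z)}+\frac z2=\frac z2\coth\frac z2=1+\sum_{k\ge1}\frac{2z^2}{z^2+4\pi^2k^2}.
\end{equation}
The differential of the exponential gives $\log(e^{-Z}e^Y)=Y-\varphi(\ad Y)^{-1}Z+O(\|Z\|^2)$, uniformly on the support. By Theorem \ref{thm:sample}, $Z_n=\log\bar X_n$ is $O_P(n^{-1/2})$. Since $\E Y=0$, the barycentric equation and the law of large numbers give
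\[
\bar Y_n=\Lambda Z_n+o_P(n^{-1/2}),\qquad\Lambda=\E f(\ad Y).
\]
In the Riemannian case, $\Lambda$ is half the expected Hessian of \cite{BP}. Here it need not be self-adjoint, and we bound its real part for the Frobenius inner product.

For $|\psi|<\pi/2-\theta$ we have $e^{i\psi}A\in\HH$. Von Neumann's inequality, transported to the right half-plane by the Cayley transform and applied to $\pi/2\pm i\log z$, gives $\|\psi I+\im Y\|\le\pi/2$. Hence $\|\im Y\|\le\theta$. The operator $T=\frac12\ad Y$ thus has an imaginary part $J=\frac12\ad(\im Y)$ of norm at most $\theta$.

For any operator $M$ with $\re M>0$ we have $\re M^{-1}\le(\re M)^{-1}$, as one sees by reducing to $\re M=I$ by a congruence. Since $\re(\pi k\pm iT)=\pi k\mp J>0$, the series \eqref{eq:f} gives
\[
\begin{aligned}
\re f(\ad Y)&=1+\sum_{k\ge1}\re\Big(2-\frac{\pi k}{\pi k+iT}-\frac{\pi k}{\pi k-iT}\Big)\\
&\ge1+\sum_{k\ge1}\Big(2-\frac{\pi k}{\pi k-J}-\frac{\pi k}{\pi k+J}\Big)=J\cot J\ \ge\ \theta\cot\theta .
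\end{aligned}
\]
Therefore $\|\Lambda^{-1}\|\le\tan\theta/\theta$. For the uniform law at distance $\theta$ from the pole of the $d$-sphere, $\Lambda$ acts on the tangent space as the scalar $\frac1d+(1-\frac1d)\theta\cot\theta$ \cite{Pen}. So the bound is approached as $d\to\infty$.

\begin{theorem}[The sphere is the worst case]\label{thm:clt}
If $\mu$ has compact support in $\Sec_\theta$ and mean $I$, then $\sqrt n\log\bar X_n$ converges in law to the centered Gaussian with the covariance of $\Lambda^{-1}Y$. The modulation factor satisfies
\[
\alpha=\frac{\E\|\Lambda^{-1}Y\|_F^2}{\sigma^2}\le\tilde\alpha(\theta),
\]
and its supremum over all $p$ and $\mu$ is $\tilde\alpha(\theta)$.
\end{theorem}

By Fatou's lemma, the Frobenius bound in Theorem \ref{thm:sample}(c) is therefore optimal up to the factor $16$, for every $\theta$. For positive definite data, $f(\ad Y)\ge1$, and we recover the acceleration observed in \cite{Pen} in negative curvature.

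\section{Beyond hemispheres}

Let $\mathfrak a$ be an abelian ideal in the Lie algebra $\mathfrak g$ of a Lie group $G$, and let $a\in\mathfrak a$. On $\mathfrak a$ we have $\ad(Y+ta)=\ad Y$. Integrating the differential of the exponential in $t$ gives $\exp(Y+a)=\exp(\varphi(\ad Y)a)\exp Y$. So when $\varphi(\ad Y)$ is invertible on $\mathfrak a$,
\[
\exp(-a)\exp Y=\exp\big(Y-f(\ad Y)a+\tfrac12[Y,a]\big).
\]
Suppose that the data are $b\exp Y$ with $\E Y\in\mathfrak a$. Then $[\E Y,a]=0$, and the barycentric equation at $b\exp a$ is exactly the linear equation
\begin{equation}\label{eq:lin}
\E[f(\ad Y)]\,a=\E Y .
\end{equation}

\subsection{Groups with a global logarithm}

By the theorem of Dixmier and Saito \cite{Dix}, $\exp$ is a diffeomorphism if and only if $G$ is simply connected and solvable, and no $\ad Y$ has a non-zero purely imaginary eigenvalue. Take such a group and a minimal non-zero ideal $\mathfrak a$. It is abelian, and $G/\exp\mathfrak a$ is a group of the same kind.

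We argue by induction on the dimension. The image of a compactly supported $\mu$ has a unique mean in the quotient. If $b$ is a lift of it, then $\E Y\in\mathfrak a$, and the means of $\mu$ are the points $b\exp a$ that solve \eqref{eq:lin}.

By Lie's theorem, $\mathfrak a$ is $\R$ or $\C$, and $\ad Y$ acts on it as a scalar $z(Y)$ that is linear in $Y$. The range of $z$ contains no non-zero imaginary number, so it lies in a line $(1+i\beta)\R$. If $\beta=0$, then $f(z)\ge1$. If $\beta\ne0$, the series \eqref{eq:f} shows that $\im f(z)$ has the sign of $\im z^2$, which is that of $\beta$, unless $z=0$ and $f(z)=1$. In both cases $\E f(z(Y))\ne0$, so \eqref{eq:lin} has exactly one solution.

\begin{theorem}[Global uniqueness]\label{thm:exp}
In a Lie group whose exponential is a diffeomorphism, every probability measure with compact support has exactly one mean.
\end{theorem}

\subsection{Convexity alone is not sufficient}\label{sec:counter}

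Let $G=\mathrm{SO}(3)\ltimes\mathfrak a$, where $\mathfrak a$ is the space of traceless real symmetric matrices, acted on by conjugation. The elements whose rotation part is a half-turn $R_x=2xx^\top-I$ form a symmetric subspace of $G$. Let $\U$ be its open subset where the unit vector $x$ has positive coordinates.

Two such vectors make an angle $\phi<\pi/2$, and the arc between them gives a geodesic of half-turns. Its generator acts on $\mathfrak a$ with eigenvalues $0,\pm2i\phi,\pm4i\phi$, at which $\varphi$ does not vanish. So it lifts uniquely and smoothly between given endpoints, and $\U$ is convex.

Let $e=(1,1,1)/\sqrt3$, and let $u_j$ be the normalized projection of the $j$-th basis vector on $e^\perp$. Take the three points $(R_{x_j},0)$ with $x_j=e\cos\theta+u_j\sin\theta$. They lie in $\U$ for $0<\theta<\theta_0=\arccos(1/\sqrt3)$, and $b=(R_e,0)$ is a mean.

By permutation symmetry, $a_0=ee^\top-I/3$ is an eigenvector of $\E f(\ad Y)$. For each $j$, it is the orthogonal sum of $\frac12(ee^\top-u_ju_j^\top)$, on which $f(\ad Y_j)$ acts as $2\theta\cot2\theta$, and of a matrix fixed by $f(\ad Y_j)$. Their squared norms are $\frac12$ and $\frac16$. So the eigenvalue is $(1+6\theta\cot2\theta)/4$. It is positive at $\pi/4$ and negative at $\theta_0$, hence it vanishes in between. For that value of $\theta$, Equation \eqref{eq:lin} shows that the whole line $b\exp(\R a_0)\subset\U$ consists of means.

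\section{Discussion}

In Lie groups and affine symmetric spaces, the mean has a Karcher--Kendall theory although no variance is minimized. The hemispheres $\HH_S$ replace the regular geodesic balls, the comparison inequality replaces the convexity of the squared distance, and the matrix $Q$ replaces $\theta\cot\theta$. The modulation factor that Pennec computed on spheres turns out to bound the effect of curvature in all these spaces: exactly in the limit, and up to a universal constant for every sample size.

Some questions remain open. We do not know the best constant in Theorem \ref{thm:sample}(b). That bound also ignores the acceleration due to the non-compact directions, which appears here only in the asymptotic operator $\Lambda$. Finally, our proofs use the resolvent formula \eqref{eq:int}, and they do not cover connections whose curvature is not covariantly constant.

\end{document}
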